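\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}

\begin{document}

\title{The monodromy of Xiao's genus-two fibrations in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the monodromy of Xiao's genus-two fibration $S(E,d)\to X(d)$, for every $d\ge3$. The congruence group $\Gamma(d)$ acts linearly on a torus with two marked points, and this action lifts to the genus-two surface obtained by joining the two points with a tube. Each cusp contributes a multitwist, which lantern relations turn into a positive word by following the Euclidean algorithm. We prove that the monodromy representation is injective, and that Xiao's fibrations have a universal property among smooth Lefschetz fibrations. In particular, every genus-two Lefschetz fibration over the sphere with $b_1=2$ is a fiber sum of copies of one of four fibrations, of types $(6,2)$, $(4,3)$, $(6,7)$ and $(12,19)$.
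\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

To an elliptic curve $E$ and an integer $d\ge3$, Xiao~\cite{Xiao} attached a genus-two Lefschetz fibration
\[
 f_d\colon S(E,d)\longrightarrow X(d)
\]
over the modular curve of level $d$. In this paper we write down its monodromy factorization for every $d$. We also show that these fibrations govern the smooth genus-two Lefschetz fibrations whose monodromy fixes a plane in the homology of the fiber.

The analogous fibration in degree two is Matsumoto's~\cite{Mat}. It has type $(6,2)$, that is, six nonseparating and two separating vanishing cycles. Szab\'o~\cite{Sz} determined the vanishing cycles for $d=3,4,5$, the three cases in which $X(d)$ is a sphere. He transports a picture of the fiber across a tiling of the base, one degree at a time and with a computer for $d=5$, and he notes that the curves become more complicated as the paths get longer. Huang~\cite{Huang} identified the degree-three factorization with that of Baykur and Korkmaz~\cite{BK}. Double-cover models in degrees three and four are studied in~\cite{Akh,AS}, and sections in degree four in~\cite{BH}. Square tilings of $X(d)$ for general $d$ were studied by Duryev~\cite{Dur}. To our knowledge the monodromy has not been determined for any $d\ge6$.

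Our method does not follow the fibers along paths. We construct a relation in the mapping class group directly, and then prove that there is only one Lefschetz fibration with the same numerical data.

\subsection{Xiao's fibrations}\label{subsec:xiao}
Let $\Gamma(d)\subset\SL_2(\ZZ)$ be the principal congruence subgroup. For $d\ge3$ the number of cusps and the genus of $X(d)$ are
\[
 n_d=\frac{d^2}{2}\prod_{p\mid d}(1-p^{-2}),\qquad h_d=1+\frac{(d-6)\,n_d}{12},
\]
the product being over primes. Put $s_d=(5d-6)n_d/12$. We use only two facts about $f_d$; see \cite[Theorem~3.10, Lemma~3.11, Theorem~3.16]{Xiao} and also \cite{Kani,Kaya}.
\begin{itemize}
\item[(X1)] It is a Lefschetz fibration, and its irreducible singular fibers are the $n_d$ fibers over the cusps.
\item[(X2)] There is a map $g\colon S(E,d)\to E$ whose restriction to a smooth fiber has degree $d$ and is surjective on $H_1$.
\end{itemize}

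\subsection{The construction}\label{subsec:construction}
Fix $d\ge2$. On the flat torus
\[
 T=\RR^2/(d\ZZ\oplus\ZZ)
\]
mark the points $o=(0,0)$ and $z=(1,0)$. Replace both points by boundary circles and glue these circles to each other. The result is our reference fiber $\Sigma$, an oriented surface of genus two, and the two circles become a curve $c\subset\Sigma$.

In $H=H_1(\Sigma;\ZZ)$ let $x=[c]$, and let $y$ be the class of the segment from $(0,0)$ to $(1,0)$, closed up across $c$. Orient $c$ so that $x\cdot y=1$. Let $e_1,e_2$ be the classes of a horizontal and a vertical closed geodesic that miss the segment. Put
\begin{equation}\label{eq:L}
 L=\langle x,\ dy-e_1\rangle,\qquad G=G_d=\{\phi\in\Mod(\Sigma):\phi\text{ fixes }L\text{ pointwise}\}.
\end{equation}
A matrix $A\in\Gamma(d)$ acts linearly on $T$ and fixes $o$ and $z$. It therefore defines a mapping class of $\Sigma$ up to powers of the Dehn twist $t_c$. Exactly one of these classes lies in $G$ (Lemma~\ref{lem:Phi}), and we call it $\Phi(A)$.

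Next let $c_1,\dots,c_5$ be a chain in $\Sigma$: consecutive curves meet once, and the others are disjoint. Write $t_i=t_{c_i}$, let $\gamma$ be the boundary of a neighborhood of $c_1\cup c_2$, and put
\begin{gather*}
 \theta=(t_1t_2)^3,\qquad U=\theta\,t_4t_3t_5t_4,\qquad V=\theta\,t_2t_1t_3t_2,\\
 c'=\theta(c_3),\qquad \gamma_i=t_{c'}^{-i}(\gamma),\qquad S_k=t_{\gamma_{k-1}}\cdots t_{\gamma_1}t_{\gamma_0}.
\end{gather*}
For a word $W$, let ${}^{\phi}W$ be the word obtained by replacing each letter $t$ by $\phi t\phi^{-1}$. For coprime integers $p\ge0$ and $q\ge1$ define
\begin{equation}\label{eq:W}
 W_{0,1}=t_5,\qquad
 W_{p,q}=\begin{cases}{}^{U}W_{p-q,\,q}\cdot S_{pq}&\text{if }p\ge q,\\[2pt]
 {}^{V}W_{p,\,q-p}\cdot S_{pq}&\text{if }0<p<q.\end{cases}
\end{equation}
By induction, $W_{p,q}$ consists of one nonseparating twist followed by $\frac12(p^2+pq+q^2-1)$ separating twists.

Finally, let $v=(v',v'')\in\ZZ^2$ be primitive. Put
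\[
 \tau_v(w)=w+\det(v,w)\,v,\qquad P_v=\tau_v^d\in\Gamma(d),
\]
and define coprime integers $p,q$ by
\begin{equation}\label{eq:pq}
 \ell=\gcd(v',d),\qquad p\equiv-v''\pmod \ell,\qquad 0\le p<\ell,\qquad q=\ell-p.
\end{equation}
Let $a_v$ and $b_v$ be the closed geodesics of $T$ covered by the lines $\det(v,w)=p/2$ and $\det(v,w)=p+q/2$. If $\ell=1$, put $W_v=t_{b_v}$. If $\ell>1$, the curves $a_v,c,b_v$ are nonseparating and cut $\Sigma$ into two pairs of pants. Complete them in any way to a chain with
\[
 c_1=a_v,\qquad c_3=c,\qquad c_5=b_v,
\]
and let $W_v$ be the word $W_{p,q}$ of this chain.

\subsection{Results}\label{subsec:results}

\begin{theoremA}
Let $d\ge3$. Choose matrices $A_i,A_i'\in\Gamma(d)$ and primitive vectors $v_j$ such that
\begin{equation}\label{eq:matrix}
 \prod_{i=1}^{h_d}[A_i,A_i']\ \prod_{j=1}^{n_d}P_{v_j}=I.
\end{equation}
Then, for every $E$, Xiao's fibration $S(E,d)\to X(d)$ has the monodromy factorization
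\begin{equation}\label{eq:main}
 \prod_{i=1}^{h_d}\bigl[\Phi(A_i),\Phi(A_i')\bigr]\ \prod_{j=1}^{n_d}W_{v_j}=1
\end{equation}
in $\Mod(\Sigma)$. It has $n_d$ nonseparating and $s_d$ separating vanishing cycles.
\end{theoremA}

Any standard generating system of $\Gamma(d)=\pi_1(X(d)\setminus\{\text{cusps}\})$ satisfies~\eqref{eq:matrix}. Section~\ref{sec:examples} lists solutions for $d=3,4,5,6$. For $d\le5$ they give Szab\'o's factorizations, up to Hurwitz moves and conjugation.

\begin{theoremB}
For every $d\ge3$ the monodromy representation
\[
 \pi_1\bigl(X(d)\setminus\{\text{critical values of }f_d\}\bigr)\longrightarrow\Mod(\Sigma)
\]
given by \eqref{eq:main} is injective, and its image is a retract of $G_d$. Moreover, $\pi_1(S(E,d))\cong\pi_1(X(d))\times\ZZ^2$.
\end{theoremB}

Thus the $7$, $13$, $31$ twists of~\cite{Sz} generate free groups of ranks $6$, $12$, $30$. The fundamental group was known for $d\le5$; see \cite{Sz}, where the case $d=4$ is attributed to Baykur. Gurjar and Kolte~\cite{GK} proved a weaker product statement for all holomorphic genus-two fibrations $X\to B$ with $b_1(X)=b_1(B)+2$.

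From now on a \emph{fibration} $f\colon X\to B$ is a smooth, relatively minimal genus-two Lefschetz fibration over a closed connected oriented surface, with at least one critical point. The classes in $H_1$ of the fiber that are fixed by the monodromy form a primitive lattice $L(f)$ of rank $b_1(X)-b_1(B)$. If this rank is two, we define the \emph{degree} of $f$ to be the absolute value of the intersection number of a basis of $L(f)$. The rank never exceeds two, and the degree is at least two (Lemma~\ref{lem:degree}).

Xiao proved that the holomorphic fibrations of degree $d\ge3$ come from the $f_d$ by base change. Here is the smooth counterpart.

\begin{theoremC}
Let $f\colon X\to B$ be a fibration of degree $d\ge3$ and type $(n,s)$, where $B$ has genus $h$.
\begin{enumerate}
\item We have $(n,s)=(mn_d,ms_d)$ for some integer $m\ge1$. The fibration $f$ is obtained from the pullback of $f_d$ under a smooth map $B\to X(d)$ of degree $m$, by cutting over finitely many disjoint circles of $B$ and regluing over each circle by a separating Dehn twist or its inverse.
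\item We have $(d-6)\,n\le12(h-1)$. Equality holds if and only if $f$ is isomorphic to the pullback of $f_d$ under an unramified covering.
\end{enumerate}
In particular, $f_d$ is the only fibration of degree $d$ with $n=n_d$ and $h=h_d$.
\end{theoremC}

Over the sphere we obtain a complete list, which includes degree two.

\begin{theoremD}
A fibration $X\to S^2$ has $b_1(X)\ge2$ if and only if it is a fiber sum of copies of one of the following, with gluing maps in the corresponding group $G_d$: Matsumoto's fibration $(d=2)$, or Xiao's fibration $f_d$ with $d=3$, $4$ or $5$. In that case $\pi_1(X)\cong\ZZ^2$. Each of the types $(6,2)$, $(4,3)$, $(6,7)$, $(12,19)$ is realized by exactly one fibration over $S^2$ with $b_1=2$.
\end{theoremD}

The case of type $(4,3)$ contains Huang's theorem.

All four theorems rest on a presentation of $G$, given in Section~\ref{sec:group}. We obtain it from the complex of cycles of Bestvina, Bux and Margalit~\cite{BBM}, following the pattern of their proof of Mess's theorem~\cite{Mess} that the genus-two Torelli group is free. Lantern substitutions in monodromy factorizations go back to Endo and Gurtas~\cite{EG}, and the Euclidean algorithm also underlies Duryev's ``pagoda'' description of $X(d)$ for prime $d$~\cite{Dur}. The transversality arguments of Sections~\ref{sec:rigidity} and~\ref{sec:sphere} are in the spirit of Stallings~\cite{Sta} and of Kamada's charts~\cite{Kam}.

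\section{The reference fiber and the action of $\Gamma(d)$}\label{sec:fiber}

\subsection*{Conventions}
Mapping classes act from right to left, and $[\phi,\psi]=\phi\psi\phi^{-1}\psi^{-1}$. Twists are right-handed, so $t_a$ acts on $H$ as the transvection $w\mapsto w+([a]\cdot w)[a]$. Loops are composed so that monodromy is a homomorphism. A fibration is determined up to isomorphism by its monodromy, taken up to conjugation and orientation-preserving homeomorphisms of the base~\cite{Kas,Mat}. The Torelli group of $\Sigma$ is denoted by $\cI$. For standard facts about mapping class groups we refer to~\cite{FM}.

A \emph{Lagrangian} is a primitive isotropic sublattice $\Lambda\subset H$ of rank two. The symplectic automorphisms of $H$ that fix $\Lambda$ pointwise form the additive group of symmetric tensors in $\Lambda\otimes\Lambda$, in which the transvection along $\alpha$ is $\alpha^2=\alpha\otimes\alpha$. If $\alpha,\beta$ is a basis of $\Lambda$, then $\alpha^2,\beta^2,(\alpha\pm\beta)^2$ is a basis of this group, for either sign.

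\subsection{The linear maps}\label{subsec:linear}
The classes $x,y,e_1,e_2$ form a symplectic basis of $H$, and
\[
 K:=L^\perp=\langle e_1,\ de_2-x\rangle .
\]
The lattices $L$ and $K$ are primitive and have the same image in $H/dH$. Hence
\begin{equation}\label{eq:glue}
 L/dL=K/dK\subset H/dH.
\end{equation}
We have $H/\ZZ x=H_1(T,\{o,z\})$. Taking the displacement of a path in $T$ gives a homomorphism $\eta\colon H\to\ZZ^2$, which sends $x,y,e_1,e_2$ to $0$, $(1,0)$, $(d,0)$, $(0,1)$. Its kernel is $L$. We identify $K$ with $\ZZ^2$ by $\eta/d$, and write $\lambda_v\in K$ for the class corresponding to $v$. Then $\lambda_v\cdot\lambda_w=d\det(v,w)$.

Let $\Mod_c$ be the stabilizer of the oriented curve $c$, and let $\Mod(T;o,z)$ be the mapping class group of $T$ with both marked points fixed. Cutting along $c$ gives an exact sequence
\begin{equation}\label{eq:cut}
 1\longrightarrow\langle t_c\rangle\longrightarrow\Mod_c\longrightarrow\Mod(T;o,z)\longrightarrow1 .
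\end{equation}

\begin{lemma}\label{lem:Phi}
Each $A\in\Gamma(d)$ has a unique lift $\Phi(A)\in\Mod_c\cap G$, and $\Phi(A)$ acts on $K$ by $A$. The map $\Phi$ is a homomorphism, and $G=\cI\rtimes\Phi(\Gamma(d))$.
\end{lemma}

\begin{proof}
Any lift $\phi$ satisfies $\eta\phi=A\eta$. So it preserves $L$ and $K$, and acts on $K$ by $A$. By \eqref{eq:glue} it acts trivially on $L/dL$. As it fixes $x$, it adds a multiple of $dx$ to $dy-e_1$. The twist $t_c$ adds exactly $dx$, so exactly one lift lies in $G$. By uniqueness $\Phi$ is a homomorphism.

Conversely, \eqref{eq:glue} shows that $G$ acts on $K$ through $\Gamma(d)$. The kernel of this action is $\cI$, because $L\oplus K$ has finite index in $H$.
\end{proof}

\subsection{The cusps}\label{subsec:cusps}
For a chain $c_1,\dots,c_5$ and integers $p,q$ put
\[
 M_{p,q}=t_1^{\,p(p+q)}\,t_5^{\,q(p+q)}\,t_3^{-pq}.
\]
Orient the curves so that $[c_3]=\alpha+\beta$, where $\alpha=[c_1]$ and $\beta=[c_5]$. Then $M_{p,q}$ acts on $H$ as
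\begin{equation}\label{eq:square}
 p(p+q)\alpha^2+q(p+q)\beta^2-pq(\alpha+\beta)^2=(p\alpha-q\beta)^2 .
\end{equation}

\begin{lemma}\label{lem:cusp}
Let $v$ be primitive, and let $\ell,p,q$ be as in \eqref{eq:pq}. If $\ell=1$, then $\Phi(P_v)=t_{b_v}$ and $[b_v]=\pm\lambda_v$. If $\ell>1$, then in the chain chosen for $v$ we have $\Phi(P_v)=M_{p,q}$ and $p\alpha-q\beta=\pm\lambda_v$.
\end{lemma}

\begin{proof}
The transvection along $\lambda_v$ fixes $L$ and acts on $K$ by $P_v$. So it is the action of $\Phi(P_v)$ on $H$. In particular, $\Phi(P_v)-1$ has rank one on $H$.

The function $\det(v,\cdot)$ induces a map $T\to\RR/\ell\ZZ$. Its fibers are the closed geodesics in the direction $v$, and each has displacement $(d/\ell)v$. The map $P_v$ rotates the geodesic at level $r$ through $\ell r$ full turns. The points $o$ and $z$ lie at the levels $0$ and $p$, and these levels are fixed pointwise.

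If $\ell=1$, it follows from \eqref{eq:cut} that $\Phi(P_v)=t_{b_v}t_c^k$ for some $k$. The rank condition gives $k=0$.

If $\ell>1$, the two levels cut $T$ into cylinders of heights $p$ and $q$, with cores $a_v$ and $b_v$. Hence $\Phi(P_v)=t_1^{\ell p}t_5^{\ell q}t_3^k$ for some $k$. The tensor $\ell p\alpha^2+\ell q\beta^2+k(\alpha+\beta)^2$ has determinant $\ell^2(pq+k)$, so $k=-pq$. The class $\lambda_v$ is then given by~\eqref{eq:square}.
\end{proof}

\section{The lantern move and the relations}\label{sec:lantern}

\subsection{The lantern move}\label{subsec:move}
Fix a chain and put $\omega=t_2t_1^2t_2$. The braid relations give $\theta=t_1^2\omega$ and $(t_1t_2t_3)^4=t_1^2(\omega t_3)^2$, and they show that $t_1$ commutes with $\omega$. By the chain relation $(t_1t_2t_3)^4=t_5^2$ we get $(\theta t_3)^2=t_1^2t_5^2$. Since $\theta^2=t_\gamma$, this is the lantern relation
\[
 t_1^2\,t_5^2\,t_3^{-1}=t_{c'}\,t_\gamma .
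\]
Its $pq$-th power gives
\begin{equation}\label{eq:move}
 M_{p,q}=t_1^{\,p(p-q)}\,t_5^{\,q(q-p)}\,(t_{c'}t_\gamma)^{pq},
 \qquad\text{where}\quad (t_{c'}t_\gamma)^k=t_{c'}^k\,S_k\quad(k\ge0).
\end{equation}

The element $t_4t_3t_5t_4$ interchanges $c_3$ and $c_5$ and fixes $c_1$. Likewise $t_2t_1t_3t_2$ interchanges $c_1$ and $c_3$ and fixes $c_5$. Hence, on unoriented curves,
\begin{equation}\label{eq:UV}
 U(c_1,c_5,c_3)=(c_1,c',c_5),\qquad V(c_1,c_5,c_3)=(c',c_5,c_1).
\end{equation}
It follows that ${}^UM_{p-q,q}$ and ${}^VM_{p,q-p}$ both equal $t_1^{p(p-q)}t_5^{q(q-p)}t_{c'}^{pq}$. So for $p,q>0$,
\[
 M_{p,q}={}^UM_{p-q,\,q}\cdot S_{pq}={}^VM_{p,\,q-p}\cdot S_{pq}.
\]
This is the recursion \eqref{eq:W}, and $M_{0,1}=t_5$. Thus the product of $W_{p,q}$ is $M_{p,q}$. By Lemma~\ref{lem:cusp},
\begin{equation}\label{eq:Wv}
 \text{the product of the word }W_v\text{ is }\Phi(P_v).
\end{equation}
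The separating letters of $W_v$ lie in $\cI$. Hence its first letter also lies in $G$, and it is the twist about a curve of class $\pm\lambda_v$.

\subsection{The model fibrations}\label{subsec:model}
Applying $\Phi$ to \eqref{eq:matrix} and using \eqref{eq:Wv} proves that \eqref{eq:main} is a relation in $G$. What remains to be proved is that it is the relation of Xiao's fibration.

For $d\ge3$ we fix one solution of \eqref{eq:matrix} that comes from a standard generating system. Thus the $v_j$ represent each cusp once, and \eqref{eq:matrix} is a presentation of $\Gamma(d)$. For $d=2$ we take $v_1,v_2,v_3=(0,1),(1,1),(1,0)$ and no matrices $A_i,A_i'$. Then $P_{v_1}P_{v_2}P_{v_3}=-I$, and the defining relations of $\Gamma(2)$ say that this product is central of order two.

In both cases we write
\[
 R=W_{v_1}W_{v_2}\cdots=\mu_1\mu_2\cdots\mu_N,
\]
where the $\mu_i$ are the individual twists, and we let $t_{\delta_j}$ be the first letter of $W_{v_j}$. Let $\Pi\subset G$ be the subgroup generated by the $\Phi(A_i)$, $\Phi(A_i')$ and $\mu_i$. It contains $\Phi(\Gamma(d))$.

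For $d\ge3$, the \emph{model fibration} $F_d\colon X_d\to B_d$ is the one defined by \eqref{eq:main} for the fixed solution. For $d=2$ the product of $R$ is the involution $\sigma=\Phi(-I)$, and $F_2$ is the fibration over the sphere defined by the word $R^2$. It has type $(6,2)$.

\section{The vanishing cycles in degrees three to six}\label{sec:examples}

The following vectors, in the given order, solve~\eqref{eq:matrix}. The third column lists the pairs $(p,q)$ of the vectors with $\ell>1$, and the last column counts their separating twists.
\begin{center}\small
\begin{tabular}{@{}clll@{}}
\toprule
$d$ & $v_1,\dots,v_{n_d}$ & $(p,q)$ & $s_d$\\
\midrule
3 & $(0,1),(1,1),(2,1),(1,0)$ & $(2,1)$ & $3$\\[3pt]
4 & $(-1,2),(0,1),(1,1),(2,1),(3,1),(1,0)$ & $(3,1),(1,1)$ & $6+1$\\[3pt]
5 & $(-2,5),(0,1),(1,2),(1,1),(3,2),(2,1),$ & $(4,1),(3,2)$ & $10+9$\\
  & $(5,2),(3,1),(7,2),(4,1),(9,2),(1,0)$ & &\\[3pt]
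6 & $(-259,722),(-33,92),(-5,14),(-244,687),(-1,3),$ & $(1,2),(1,1),(5,1),$ & $3+1+15$\\
  & $(0,1),(1,1),(2,1),(3,1),(4,1),(5,1),(1,0)$ & $(1,1),(2,1),(1,1)$ & ${}+1+3+1$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Degrees three, four and five}
Put $Q=P_{(0,1)}\tau_{(1,0)}=\left(\begin{smallmatrix}1&1\\-d&1-d\end{smallmatrix}\right)$. Then
\[
 Q^d=P_{(0,1)}P_{(1,1)}\cdots P_{(d-1,1)}P_{(1,0)}.
\]
For $d=3$ we have $Q^3=I$, and for $d=4$ we have $Q=-\tau_{(-1,2)}^{-1}$. This verifies the first two rows. For $d=5$ take the fifth power of the identity $P_{(0,1)}P_{(1,2)}\tau_{(1,0)}=\tau_{(-2,5)}^{-1}$.

For example, in the chain chosen for $v=(0,1)$, the factorization of type $(4,3)$ reads
\[
 t_{U^2(c_5)}\,t_{U(\gamma)}\,t_{\gamma_1}\,t_{\gamma}\,t_{b_{(1,1)}}\,t_{b_{(2,1)}}\,t_{b_{(1,0)}}=1 .
\]

\subsection{Degree six}
Here the base is a torus. Put $Y=\tau_{(-1,2)}^3$ and $Z=\tau_{(-1,3)}^2$. Then $YZ=Q^{-1}$, so $(YZ)^6Q^6=I$. Let $Y_i=Z^iYZ^{-i}$ and $D=Y_0Y_1Y_2$, and put
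\[
 A_1=Y_0Y_1=\begin{pmatrix}-65&-24\\84&31\end{pmatrix},\qquad
 A_1'=Y_2Y_1=\begin{pmatrix}1003&372\\-2796&-1037\end{pmatrix}.
\]
Both matrices lie in $\Gamma(6)$. The identity
\[
 (YZ)^6=(DZ^3)^2=[A_1,A_1']\cdot{}^{A_1'}(Y_0^2)\cdot{}^{Y_2}(Y_1^2)\cdot Y_2^2\cdot{}^{D^{-1}}(Z^3)\cdot Z^3
\]
holds in any group. Its last five factors are the matrices $P_v$ of the first five vectors in the table. We obtain a factorization of type $(12,24)$ with one commutator.

\section{The group $G$}\label{sec:group}

This section proves the following description of $G$, for every $d\ge2$.

\begin{proposition}\label{prop:G}\leavevmode
\begin{enumerate}
\item For $d\ge3$, the relation \eqref{eq:main} is a presentation of $\Pi$. For $d=2$, the defining relations of $\Pi$ say that $\mu_1\mu_2\mu_3\mu_4$ is central of order two.
\item There are separating twists $\xi_i$ and subgroups $C_i\subset\Pi$, each trivial or generated by one of the $t_{\delta_j}$, such that
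\[
 G=\bigl\langle\,\Pi,\ \xi_i\ \big|\ [\xi_i,C_i]=1\,\bigr\rangle .
\]
\item Every right-handed Dehn twist in $G$ is conjugate in $G$ to some $\mu_i$ or some $\xi_i$.
\end{enumerate}
\end{proposition}

\subsection{The tree of cycles}\label{subsec:tree}
Let $\cB$ be the complex of cycles of the class $x$. In genus two it is the following graph. Its vertices are of two kinds.
\begin{itemize}
\item The \emph{roots} are the isotopy classes of oriented curves of class $x$. They have height $1$.
\item The other vertices are the unordered pairs $\{a,b\}$ of disjoint oriented curves whose classes $\alpha,\beta$ form a basis of a Lagrangian and satisfy $x=k\alpha+l\beta$ with $k,l>0$. Such a vertex has height $k+l$.
\end{itemize}
Every curve $a^*$ of class $\alpha+\beta$ disjoint from $a$ and $b$ gives an edge \emph{descending} from $\{a,b\}$. It ends at $\{a,a^*\}$ if $k>l$, at $\{a^*,b\}$ if $k<l$, and at the root $a^*$ if $k=l=1$. We call $\{a,b\}$ a \emph{child} of the lower endpoint. Bestvina, Bux and Margalit proved that $\cB$ is contractible~\cite[Theorem~E]{BBM}, so it is a tree. The group $G$ acts on $\cB$ and preserves heights.

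Two triples $(a,b,a^*)$ with the same homology classes are equivalent under $\cI$. Indeed, some mapping class takes one to the other. It fixes $\langle\alpha,\beta\rangle$ pointwise, so its action on $H$ can be cancelled by twists about the three curves. The same statement follows for pairs and for single nonseparating curves, by extending them to triples with the same homology classes.

Consequently $\cB/G$ has one root, and each of its other vertices has exactly one descending edge. So $\cB/G$ is a tree. If $\cT\subset\cB$ is a lift of this tree containing $c$, then $G$ is the amalgam of the vertex stabilizers $G_u$ of $\cT$ along the edge stabilizers~\cite[\S I.4.5]{Serre}. We compute these groups and then choose $\cT$.

\subsection{The root}\label{subsec:root}

\begin{lemma}\label{lem:root}
The group $G_c$ is obtained from $\Phi(\Gamma(d))$ by adjoining separating twists, each subject only to the relation that it commutes with one of the $t_{\delta_j}$. The twist about any separating curve disjoint from $c$ is conjugate in $G_c$ to one of them.
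\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Phi}, $G_c=\cI_c\rtimes\Phi(\Gamma(d))$, where $\cI_c=\cI\cap\Mod_c$. An element of $\Mod_c$ that acts trivially on $H/\ZZ x$ acts on $H$ as a power of $t_c$. So \eqref{eq:cut} identifies $\cI_c$ with the subgroup of $\Mod(T;o,z)$ that acts trivially on $H_1(T,\{o,z\})$.

By the Birman exact sequence, the classes acting trivially on $H_1(T)$ are the pushes of $o$ along loops in $T\setminus\{z\}$. Such a push changes the class of the segment from $o$ to $z$ by the class of the loop, up to sign. Therefore
\[
 \cI_c\cong\pi_1(\RR^2\setminus\Omega,\,0),\qquad \Omega=(1,0)+(d\ZZ\oplus\ZZ),
\]
and conjugation by $\Phi(A)$ corresponds to the linear action of $A$. The twists about separating curves disjoint from $c$ are the conjugates of the push of $o$ once around $z$, in the appropriate sense. They correspond to the meridians of the points of $\Omega$.

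For $w\in\Omega$ let $\zeta_w$ be the meridian that reaches $w$ along the straight segment from $0$, passing on the right of any other points of $\Omega$ on this segment. Exhausting the plane by round disks shows that the $\zeta_w$ form a free basis. Moreover $A(\zeta_w)=\zeta_{Aw}$. So $G_c$ is obtained from $\Phi(\Gamma(d))$ by adjoining one $\zeta_w$ for each orbit of $\Gamma(d)$ in $\Omega$, subject to commuting with the stabilizer of $w$.

Each orbit contains a multiple $w$ of some $v_j$, and the stabilizer of $w$ is $\langle P_{v_j}\rangle$. The first coordinate of $w$ is prime to $d$, so $v_j$ has $\ell=1$. Hence $\Phi(P_{v_j})=t_{\delta_j}$ by Lemma~\ref{lem:cusp}.
\end{proof}

\subsection{The other vertices}\label{subsec:vertices}
Let $u=\{a,b\}$ be a vertex with Lagrangian $\Lambda=\langle\alpha,\beta\rangle$. Since $x\in\Lambda$ and $x\cdot(dy-e_1)\neq0$, the lattice $\Lambda\cap K$ has rank one. It is generated by a primitive class
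\[
 \lambda_v=p\alpha-q\beta,
\]
and $\Lambda$ is the unique Lagrangian containing $x$ and $\lambda_v$. We call $(p,q)$ the \emph{label} of $u$; it is defined up to sign and order. We say that $u$ is \emph{positive}, \emph{null} or \emph{negative} according to the sign of $pq$.

Fix an edge $\varepsilon$ descending from $u$, with third curve $a^*$, and a chain with $(c_1,c_5,c_3)=(a,b,a^*)$. Let $G_u^+\subset G_u$ and $G_\varepsilon^+\subset G_\varepsilon$ be the subgroups that do not interchange $a$ and $b$.

\begin{lemma}\label{lem:vertex}
We have $G^+_\varepsilon=\langle M_{p,q}\rangle$. If $pq\ne0$, then $G_u^+$ is freely generated by $M_{p,q}$ and the $t_{\gamma_i}$ with $0\le i<|pq|$. If $pq=0$, then $G_u^+$ is the direct product of $\langle M_{p,q}\rangle$ and the free group on the $t_{\gamma_i}$ with $i\in\ZZ$. In both cases, every separating curve disjoint from $a$ and $b$ is $G_u^+$-equivalent to one of the listed $\gamma_i$.
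\end{lemma}

\begin{proof}
An element of $G_u^+$ fixes $\lambda_v$, so it acts on $K$ by a power of $P_v$. Thus $G_u^+$ consists of the mapping classes that preserve the oriented curves $a,b$ and act on $H$ by a multiple of $\lambda_v^2$. Those that also preserve $a^*$ are multitwists about the three curves. By \eqref{eq:square} they are the powers of $M_{p,q}$.

Cutting along $a$ and $b$ gives a four-holed sphere. So the stabilizer in $\Mod(\Sigma)$ of the two oriented curves is $\langle t_1,t_5\rangle\times\mathcal F$, where $\mathcal F$ is free on $t_{c'}$ and $t_\gamma$. Let $\nu\colon\mathcal F\to\ZZ$ be the exponent sum of $t_{c'}$. Since $\theta$ negates $\alpha$ and fixes $\beta$, we have $[c']=\beta-\alpha$. Hence $t_1^it_5^j\phi$, for $\phi\in\mathcal F$, acts on $H$ as $i\alpha^2+j\beta^2+\nu(\phi)(\alpha-\beta)^2$. On the other hand,
\[
 \lambda_v^2=p(p-q)\alpha^2+q(q-p)\beta^2+pq(\alpha-\beta)^2 .
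\]

If $pq\neq0$, it follows that $G_u^+$ projects isomorphically onto $\nu^{-1}(pq\ZZ)$. This group is free on $t_{c'}^{|pq|}$ and the $t_{\gamma_i}$ with $0\le i<|pq|$. By \eqref{eq:move} we may replace the first generator by $(t_{c'}t_\gamma)^{pq}$, which is the image of $M_{p,q}$.

If $pq=0$, then $M_{p,q}$ is $t_1$ or $t_5$, and $G_u^+=\langle M_{p,q}\rangle\times\ker\nu$. The group $\ker\nu$ is free on all the $t_{\gamma_i}$.

Finally, the separating curves disjoint from $a$ and $b$ all induce the same partition of the four holes, so they form the orbit $\mathcal F\gamma$. The elements $t_{c'}^{-i}$, for the listed $i$, represent the cosets of $\nu^{-1}(pq\ZZ)$ in $\mathcal F$. This gives the last claim.
\end{proof}

Suppose that an element of $G_u$ interchanges $a$ and $b$. Then $x=\alpha+\beta$. The element acts nontrivially on $\Lambda$ and fixes $x$, so it negates $\lambda_v$. This forces $d=2$ and $\lambda_v=\pm(\alpha-\beta)$. Thus $G_u=G_u^+$ and $G_\varepsilon=G_\varepsilon^+$, unless $d=2$ and $u$ is a child of a root with label $(1,1)$.

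\subsection{The choice of the lift}\label{subsec:lift}
Let $\Lambda_j$ be the Lagrangian containing $x$ and $\lambda_{v_j}$. Every vertex other than a root is $G$-equivalent to one with Lagrangian $\Lambda_j$, for a unique $j$. Fix $j$, and let $\ell$ and $(p_0,q_0)$ be the numbers that \eqref{eq:pq} assigns to $v_j$.

The children of $c$ with Lagrangian $\Lambda_j$ have the classes $\{\alpha+ix,\beta-ix\}$, $i\in\ZZ$, where $\{\alpha,\beta\}$ is any one of them. By Lemma~\ref{lem:cusp} their labels are the pairs $(p_0-i\ell,q_0+i\ell)$. If $\ell=1$, none of them is positive. If $\ell>1$, none is null, and up to $\cI$ the only positive one is $\{a_{v_j},b_{v_j}\}$, suitably oriented.

The children of a vertex with classes $\{\alpha,\beta\}$ and label $(p,q)$ have the classes $\{\alpha,\beta-\alpha\}$ or $\{\alpha-\beta,\beta\}$. Their labels are $(p-q,q)$ and $(p,q-p)$. In particular, a child of a negative vertex is negative, and a child of a null vertex is not positive.

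So, up to $\cI$, the positive vertices with Lagrangian $\Lambda_j$ form one path, which is empty if $\ell=1$. Its labels are the steps of the Euclidean algorithm from $(p_0,q_0)$ to $(1,1)$. We realize this path as follows. Start from the chain chosen for $v_j$. At each step of the recursion \eqref{eq:W}, replace the current chain by its image under its own element $U$ or $V$. By \eqref{eq:UV}, the pairs $\{c_1,c_5\}$ of the successive chains, suitably oriented, form such a path, and the descending edges are given by the curves $c_3$. We put these paths into $\cT$. The twists $t_{\gamma_i}$ that Lemma~\ref{lem:vertex} lists for their vertices are exactly the separating letters of $R$.

Now extend $\cT$ to a lift of the whole of $\cB/G$, in order of height, using only the Lagrangians $\Lambda_j$. We can do this so that every null vertex of $\cT$ with Lagrangian $\Lambda_j$ contains the curve $\delta_j$. There are three cases.
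\begin{itemize}
\item The vertex is a child of $c$. Then $\ell=1$, and $\delta_j=b_{v_j}$ is disjoint from $c$. We choose the second curve disjoint from both.
\item It is a child of the last vertex of the path, which has label $(1,1)$. Then $\delta_j$ is the curve $c'$ of the chain of that vertex, and we use it as the new curve.
\item It is a child of a null vertex. Then it inherits the curve of class $\pm\lambda_{v_j}$.
\end{itemize}
With this choice, $M_{p,q}=t_{\delta_j}$ at every null vertex of $\cT$.

\subsection{Proof of Proposition~\ref{prop:G}}
Start from $G_c$, described in Lemma~\ref{lem:root}, and amalgamate the other vertex groups of $\cT$ in order of height. By Lemma~\ref{lem:vertex}:
\begin{itemize}
\item the positive vertices add the separating letters of $R$, with no relations;
\item a negative vertex adds separating twists, with no relations;
\item a null vertex adds separating twists, subject only to commuting with $t_{\delta_j}$.
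\end{itemize}

There is one exception, the single positive vertex $u=\{a_{v_1},b_{v_1}\}$ for $d=2$. Here $\sigma$ interchanges the two oriented curves and preserves $c$. It acts on the slopes of the complementary four-holed sphere by an element of $\operatorname{PSL}_2(\ZZ)$ that has finite order and fixes a slope. This element is trivial, so $\sigma$ fixes $c'$ and $\gamma$. Hence $G_u=\langle\sigma\rangle\times G_u^+$ and $G_\varepsilon=\langle\sigma\rangle\times G_\varepsilon^+$. This vertex therefore adds the letter $t_\gamma$ with the single relation $[\sigma,t_\gamma]=1$.

Let the $\xi_i$ be the twists added at the root and at the negative and null vertices. The remaining generators are those of $\Phi(\Gamma(d))$ and the separating letters of $R$. By \eqref{eq:Wv} we may replace each generator $\Phi(P_{v_j})$ by $t_{\delta_j}$. This gives (1) and (2).

For (3), let $t_a\in G$. If $a$ is nonseparating, then $[a]$ is a primitive class in $K$. An element of $\Phi(\Gamma(d))$ takes it to some $\pm[\delta_j]$, and an element of $\cI$ then takes the curve to $\delta_j$.

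If $a$ is separating, write $x$ as a sum of classes from the two one-holed tori bounded by $a$. Each nonzero summand is a positive multiple of the class of an oriented simple curve. These curves form a vertex of $\cB$ disjoint from $a$. Move this vertex into $\cT$ and apply Lemma~\ref{lem:root} or Lemma~\ref{lem:vertex}. \qed

\section{Fibrations of degree $d$ and Xiao's fibration}\label{sec:rigidity}

For a fibration over $B$, we write $B^\circ$ for $B$ with small open disks about the critical values removed.

\subsection{The degree}\label{subsec:degree}

\begin{lemma}\label{lem:degree}
Let $f\colon X\to B$ be a fibration of type $(n,s)$ such that $L(f)$ has rank at least two. Then the rank is two, the degree $d$ is at least two, and $12s=(5d-6)n$. The fiber can be identified with $\Sigma$ so that the monodromy $\rho$ takes values in $G_d$. The monodromy of every meridian is then conjugate in $G_d$ to some $\mu_i$.
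\end{lemma}

\begin{proof}
We have $\sign(X)=-(3n+s)/5$ by~\cite{Mat,En}. By Novikov additivity and Meyer's theorem~\cite{Mey}, the number $\sign(X)+s$ is the signature of the local system $H\otimes\RR$ over $B^\circ$.

Suppose that $L(f)$ contains a Lagrangian. Then the monodromy acts on $H$ through the abelian group of symmetric tensors. The squares of the classes of the vanishing cycles add up to zero, so $n=0$. The local system therefore extends over $B$. Scaling the tensors deforms it to the trivial system, and its signature is a characteristic number~\cite{Mey}, so this signature vanishes. Then $s=s/5$, and $f$ has no critical point, a contradiction. Every primitive lattice of rank at least three contains a Lagrangian. So the rank is two and $d\ge1$.

The local system is now the orthogonal sum of a trivial system and the one given by $L(f)^\perp$. On $L(f)^\perp$ the intersection form is $d$ times a unimodular form, so each nonseparating twist acts there as the $d$-th power of a primitive transvection. This is the local system of a torus fibration with $n$ fibers of type $I_d$. Its total space has signature $-2nd/3$, and a neighborhood of each such fiber has signature $1-d$. Hence
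\[
 -\tfrac15(3n+s)+s=-\tfrac23nd+n(d-1),
\]
which is $12s=(5d-6)n$. As $n+s>0$, this excludes $d=1$.

Choose a symplectic basis $x,y,e_1,e_2$ with $x\in L(f)$. We may assume that $L(f)=\langle x,dy+ke_1\rangle$, and $\gcd(k,d)=1$ by primitivity. In the symplectic basis $x$, $y'=y-e_2$, $e_1'=e_1+x$, $e_2$, this lattice is $\langle x,\ dy'+(ke_1'+de_2)\rangle$. The vector $ke_1'+de_2$ is primitive, so a change of basis of $\langle e_1',e_2\rangle$ gives the form~\eqref{eq:L}. Thus we may take $\rho$ to have values in $G_d$.

By Proposition~\ref{prop:G}(2) there is a homomorphism $G\to\ZZ$ that kills $\Pi$ and sends every $\xi_i$ to $1$. It vanishes on the product of the meridians, which is a product of commutators. By Proposition~\ref{prop:G}(3), each meridian therefore maps to a conjugate of some $\mu_i$.
\end{proof}

\subsection{Walls}\label{subsec:walls}
Let $\mathcal Y_0$ be a $K(\Pi,1)$. For each $\xi_i$ let $O_i$ be a point or a circle, with a map to $\mathcal Y_0$ that realizes the subgroup $C_i$. Attach $O_i\times[-1,1]$ to $\mathcal Y_0$, using this map at both ends. By Proposition~\ref{prop:G} the resulting space $\mathcal Y$ has fundamental group $G$. Collapsing the intervals gives a retraction $r\colon\mathcal Y\to\mathcal Y_0$. On fundamental groups it is the retraction $r\colon G\to\Pi$ that kills the $\xi_i$.

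Let $B^\circ$ be a closed surface $B$ with some open disks removed. Let $\rho\colon\pi_1(B^\circ)\to G$ be a homomorphism that sends each boundary loop into a conjugate of $\Pi$. Realize $\rho$ by a map $\psi\colon B^\circ\to\mathcal Y$ that is transverse to the sets $O_i\times\{0\}$, and such that $\psi(\partial B^\circ)$ misses them. The preimage of these sets is a finite union of disjoint circles, which we call \emph{walls}. We choose $\psi$ with as few walls as possible. If there are no walls, then $\rho$ is conjugate into $\Pi$.

\begin{lemma}\label{lem:wall}
Suppose that a wall over $O_i$ bounds a disk $\Delta\subset B$ containing no other wall, and put $\Delta^\circ=\Delta\cap B^\circ$. After a conjugation, $\rho$ maps $\pi_1(\Delta^\circ)$ into $\Pi$ and the loop $\partial\Delta$ into $C_i$, but does not map $\pi_1(\Delta^\circ)$ into $C_i$.
\end{lemma}

\begin{proof}
Take the base point on the wall. The first two claims hold because $\mathcal Y$, cut along all the sets $O_k\times\{0\}$, deformation retracts to $\mathcal Y_0$.

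Suppose that $\pi_1(\Delta^\circ)$ maps into $C_i$. Since $O_i$ is aspherical, we can replace $\psi|_{\Delta^\circ}$ by a map into $O_i\times\{0\}$ that agrees with it on the wall and induces the same homomorphism. The new map still realizes $\rho$. Pushing $\Delta^\circ$ off $O_i\times\{0\}$, to the side that contains the image of the outer collar of the wall, removes the wall. This contradicts minimality.
\end{proof}

\subsection{Universality of the model}\label{subsec:universal}
We prove Theorem~C with the model $F_d$ in place of $f_d$. By Lemma~\ref{lem:degree}, the model has degree $d$ and type $(n_d,s_d)$. By Proposition~\ref{prop:G}(1) its monodromy identifies $\pi_1(B_d^\circ)$ with $\Pi$, so we may take $\mathcal Y_0=B_d^\circ$.

Let $f$ have degree $d\ge3$, with $\rho$ as in Lemma~\ref{lem:degree} and $\psi$ as above. The map $\varphi=r\psi\colon B^\circ\to B_d^\circ$ sends each positive meridian to a conjugate of a positive meridian. After a homotopy it extends to a smooth map $\varphi\colon B\to B_d$ that is an orientation-preserving diffeomorphism from each removed disk onto a removed disk. If $m$ is its degree, then every critical value of $F_d$ has exactly $m$ preimages. So $m\ge1$ and $(n,s)=(mn_d,ms_d)$.

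The pullback $\varphi^*F_d$ has monodromy $r\rho$. The monodromy $\rho$ is obtained from it by inserting $\xi_i^{\pm1}$ whenever a loop crosses a wall over $O_i$. Since $\xi_i$ commutes with the monodromy along that wall, this is the effect of regluing over the wall by $\xi_i^{\pm1}$. This proves~(1).

For (2), lift $\varphi$ to the cover $\widehat B^\circ\to B_d^\circ$ that corresponds to the image of $r\rho$. This cover is finite, because $\varphi$ has nonzero degree. Each of its boundary circles is the image of a boundary circle of $B^\circ$, and therefore maps with degree one to a boundary circle of $B_d^\circ$. So the cover extends to an unramified covering $\widehat B\to B_d$. The lift $\widehat\varphi\colon B\to\widehat B$ is surjective on $\pi_1$. If $\widehat m$ is its degree, we claim that
\begin{equation}\label{eq:kneser}
 2-2h=\chi(B)\le\widehat m\,\chi(\widehat B)=m\,\chi(B_d)=\tfrac16(6-d)\,n,
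\end{equation}
and that equality forces $\widehat m=1$. This is clear if $\widehat B$ is a sphere. Otherwise we use Edmonds's theorem~\cite{Ed}: a map of nonzero degree between closed oriented surfaces is homotopic to a map that pinches some handles, followed by a branched covering. The Riemann--Hurwitz formula gives \eqref{eq:kneser}. If equality holds, then $\widehat\varphi$ is homotopic to an unramified covering, which has degree one because it is surjective on $\pi_1$.

The inequality \eqref{eq:kneser} is the one in (2), and it is an equality for unramified pullbacks. Conversely, suppose that equality holds. Then $B^\circ$ and $\widehat B^\circ$ have the same genus and the same number of boundary circles. The map $\pi_1(B^\circ)\to\pi_1(\widehat B^\circ)$ is a surjection between free groups of the same rank, hence an isomorphism. It matches the positive meridians, so it is induced by an orientation-preserving homeomorphism~\cite[Theorem~8.8]{FM}. Thus $r\rho$ is induced by an unramified covering $B\to B_d$.

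It remains to show that there are no walls, for then $\rho$ is conjugate to $r\rho$. The image of a wall under $r\rho$ is conjugate to a power of a meridian. Since $r\rho$ is induced by a covering, the wall is null-homotopic or boundary-parallel in $B^\circ$. So it bounds a disk in $B$ with at most one critical value. For an innermost such disk $\Delta$, the group $\pi_1(\Delta^\circ)$ is generated by $\partial\Delta$. This contradicts Lemma~\ref{lem:wall}, and (2) is proved.

\subsection{Identification with Xiao's family}\label{subsec:identification}
By (X2), the lattice $g^*H^1(E;\ZZ)$ restricts to a primitive invariant sublattice of the cohomology of the fiber of $f_d$, and a basis of it has cup product $\pm d$. By Poincar\'e duality and Lemma~\ref{lem:degree}, the fibration $f_d$ has degree $d$. By (X1) it has $n=n_d$, and its base has genus $h_d$. So $m=1$ and equality holds in \eqref{eq:kneser}. Section~\ref{subsec:universal} shows that $f_d$ is isomorphic to $F_d$, which proves Theorem~C.

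The fibration defined by \eqref{eq:main}, for any solution of \eqref{eq:matrix} and any choice of chains, also has degree $d$, $n=n_d$ and $h=h_d$. So it is isomorphic to $f_d$, which proves Theorem~A. The first statement of Theorem~B follows from Proposition~\ref{prop:G}(1) and the retraction~$r$.

\subsection{Fundamental groups}\label{subsec:pi1}
Let $d\ge2$, and let $\bar\pi$ be the quotient of $\pi_1(\Sigma)$ by all the vanishing cycles of $F_d$. We claim that $\bar\pi$ is abelian with two generators.

The monodromy group contains $\Phi(\Gamma(d))$. So every curve $b_v$ with $\ell=1$ is a vanishing cycle, in particular $b_{(1,0)}$ and $b_{(1,1)}$. After conjugating the generating system by an element of $\SL_2(\ZZ)$, we may also assume that $(0,1)$ is one of the $v_j$. Then the curve $\gamma$ of its chain is a vanishing cycle.

The surface $\Sigma\setminus c=T\setminus\{o,z\}$ is a horizontal annulus with core $b_{(1,0)}$, together with two bands. The bands cross the horizontal circle through $o$ and $z$ in intervals of lengths $d-1$ and $1$. Killing $b_{(1,0)}$ leaves the free group on the two vertical curves $a=a_{(0,1)}$ and $b=b_{(0,1)}$, which pass through the long and the short interval respectively. In this group the geodesic $b_{(1,1)}$ is $ba^{d-1}$. Hence the image of $\pi_1(\Sigma\setminus c)$ in $\bar\pi$ is cyclic and generated by $a=c_1$.

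The curve $c_2$ meets $c=c_3$ once, so $\bar\pi$ is generated by $c_1$ and $c_2$, based at their intersection point. Their commutator is $\gamma$. This proves the claim.

The kernel of $\pi_1(S(E,d))\to\pi_1(X(d))$ is the image of the fundamental group of the fiber. It is a quotient of $\bar\pi$, and by (X2) it maps onto $\pi_1(E)=\ZZ^2$. So it maps isomorphically onto $\pi_1(E)$. Therefore $(f_d,g)$ induces an isomorphism $\pi_1(S(E,d))\cong\pi_1(X(d))\times\pi_1(E)$, which completes the proof of Theorem~B.

\section{Fibrations over the sphere}\label{sec:sphere}

Let $X\to S^2$ be a fibration with $b_1(X)\ge2$. By Lemma~\ref{lem:degree} and Theorem~C(2), its degree $d$ is $2$, $3$, $4$ or $5$. Put $\kappa=2$ if $d=2$. If $d\ge3$, put $\kappa=1$ and $\sigma=1$. In all cases the word $R=\mu_1\cdots\mu_N$ has product $\sigma$, which is central in $\Pi$, and the model $F_d$ has the word $R^\kappa$. At least one $\mu_i$ is separating. We take indices modulo $N$ and put
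\[
 R_j=\mu_{j+1}\mu_{j+2}\cdots\mu_{j-1}.
\]
This word has $N-1$ letters, and its product is $\sigma\mu_j^{-1}$.

We write $\sim$ for equivalence under Hurwitz moves. A word with central product is equivalent to its cyclic permutations, and hence to its conjugates by its own letters. So
\begin{equation}\label{eq:hurwitz}
 {}^\phi R\sim R\sim\mu_jR_j\qquad(\phi\in\Pi).
\end{equation}
Also, a letter that is a power of $\mu_j$ can be moved past $R_j$ without changing either of them. We say that a word \emph{contains} $w$ if some equivalent word has $w$ as a consecutive subword.

For the induction we allow certain negative letters. A word in $G$ is \emph{admissible} if each of its letters is conjugate either to some $\mu_i$, or to some $\mu_i^{-k}$ with $k\ge1$ and $\mu_i$ nonseparating. If such a letter lies in $\Pi$, then applying $r$ shows that the conjugation can be done in $\Pi$. A \emph{cancelling pair} is a two-letter word $t\cdot t^{-k}$, where $t$ is a right-handed twist and $k\ge1$.

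\subsection{Words in $\Pi$}

\begin{lemma}\label{lem:disk}
Let $\mu_j$ be nonseparating. Let $w$ be an admissible word with letters in $\Pi$, whose product is a power of $\mu_j$ modulo $\sigma$. If $w$ contains no cancelling pair, then it is equivalent to a concatenation of copies of $R_j$ and of letters that are powers of $\mu_j$.
\end{lemma}

\begin{proof}
By induction on the length it suffices to split one such piece off a nonempty word $w$.

The group $\Pi/\langle\sigma\rangle$ is the fundamental group of a sphere $\mathcal S$ with $N$ boundary circles $\partial_1,\dots,\partial_N$. Since $\Pi\cong\langle\sigma\rangle\times\pi_1(\mathcal S)$, an admissible letter is determined by its image in $\pi_1(\mathcal S)$. So we may work in this group, with the base point on $\partial_j$. Choose disjoint arcs $J_i$ from $\partial_i$ to $\partial_{i+1}$ that cut $\mathcal S$ into two disks, such that the paths defining the $\mu_i$ run in one of these disks.

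The word $w$ gives a map from a disk with holes to $\mathcal S$. Each inner boundary circle covers some $\partial_i$. We call $i$ its \emph{index}, and the sign of the degree its \emph{sign}. A positive inner circle has degree one. The outer circle either covers $\partial_j$, in which case it has index $j$ and a sign as well, or it is mapped to a point off the arcs. Make the map transverse to the $J_i$, and consider the arcs in their preimages. These arcs are co-oriented. So each of them joins either two circles of equal index and opposite signs, or two circles of consecutive indices and equal signs.

An arc of the first kind is mapped to a null-homotopic loop. If it joined two inner circles, then $w$ would contain a cancelling pair. If it joins an inner circle to the outer circle, then it splits off a letter that is a power of $\mu_j$, and we are done. So we may assume that every arc with an end on an inner circle is of the second kind.

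Start at any inner circle. Follow arcs in the direction of increasing index, and also in the direction of decreasing index. Either walk can stop only at the outer circle, which has index $j$. So we meet inner circles of every index other than $j$, all of the same sign. One of these indices belongs to a separating twist, so this sign is positive.

Thus all inner circles are positive. Each meets exactly two arcs, and the inner circles are arranged in strings. A string either closes up or has both ends on the outer circle.

If a string has its ends on the outer circle, take its initial part, through the circles of indices $j+1,\dots,j-1$. On a neighborhood of this part, the map is homotopic to an orientation-preserving homeomorphism onto a neighborhood of
\[
 J_j\cup\partial_{j+1}\cup J_{j+1}\cup\dots\cup J_{j-2}\cup\partial_{j-1}.
\]
So we can split off a word that is a geometric basis of $\mathcal S$, regarded as a disk with holes whose outer circle is $\partial_j$. All such bases are equivalent to $R_j$.

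If a string closes up, then $N$ consecutive circles on it give in the same way a conjugate of $R$. By \eqref{eq:hurwitz} we can split off $\mu_jR_j$.
\end{proof}

\subsection{Words in $G$}

\begin{lemma}\label{lem:reduce}
A nonempty admissible word with product $1$ contains a cancelling pair, or a conjugate of $R_j^\kappa$ with $\mu_j$ nonseparating.
\end{lemma}

\begin{proof}
Suppose that the word contains no cancelling pair. It defines a homomorphism to $G$ from the fundamental group of a sphere with holes, and we apply Section~\ref{subsec:walls}.

If there are no walls, let $w$ be the whole word and put $C=1$. Otherwise let $w$ be the subword given by an innermost disk, and let $C=C_i$ be the group of its wall. In either case, by Lemma~\ref{lem:wall}, we may assume after a conjugation that the letters of $w$ lie in $\Pi$, that its product lies in $C$, and that some letter is not in $C$. Choose a nonseparating $\mu_j$ such that $C=1$ or $C=\langle\mu_j\rangle$.

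By Lemma~\ref{lem:disk}, the word $w$ is equivalent to $R_j^e$, for some $e\ge0$, followed by letters that are powers of $\mu_j$. Its product lies in $\langle\mu_j\rangle$, so $\sigma^e=1$ and $\kappa$ divides $e$.

Suppose that $e=0$. Then all letters of $w$ are powers of $\mu_j$, so $C=1$ and the product of $w$ is trivial. Both signs then occur among the letters, which gives a cancelling pair. Hence $e\ge\kappa$.
\end{proof}

\subsection{Proof of Theorem~D}
Let $w_0$ be the monodromy factorization of $X\to S^2$. By Lemma~\ref{lem:degree}, all its letters are conjugates of the $\mu_i$. We claim that $w_0$ contains a conjugate of $R^\kappa$.

A \emph{block} is a $G$-conjugate of the word that consists of $\kappa-k$ letters $\mu_j$ followed by $R_j^\kappa$, where $\mu_j$ is nonseparating and $1\le k\le\kappa$. Its product is the corresponding conjugate of $\mu_j^{-k}$. Consider all words obtained from a word equivalent to $w_0$ by replacing some disjoint blocks by their products. They are nonempty and admissible, and their product is $1$. This class of words is closed under Hurwitz moves, because such a move can be performed on the blocks and only conjugates them.

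Take a shortest word in the class and apply Lemma~\ref{lem:reduce}. The positive letters of this word have not been collapsed. So if it contained a conjugate of $R_j^\kappa$, we could collapse one more block and obtain a shorter word. Therefore it contains a cancelling pair $t\cdot t^{-k}$.

The letter $t^{-k}$ is the product of a block ${}^\phi(\mu_j^{\kappa-k}R_j^\kappa)$, and $t={}^\phi\mu_j$, because a nonzero power of a Dehn twist determines its curve and its exponent. Absorb $t$ into this block. If $k>1$, the result is again a block, and we get a shorter word. Hence $k=1$, and $w_0$ contains
\[
 {}^\phi(\mu_j^\kappa R_j^\kappa)\sim{}^\phi(R^\kappa).
\]
This proves the claim.

Deleting this subword leaves a shorter word of conjugates of the $\mu_i$ with product $1$. By induction, $w_0$ is equivalent to a concatenation of $G$-conjugates of $R^\kappa$. In other words, $X$ is a fiber sum of copies of $F_d$ with gluing maps in $G_d$. Conversely, the monodromy of any such sum fixes $L$, so its total space has $b_1=2$. Its fundamental group is a quotient of the group $\bar\pi$ of Section~\ref{subsec:pi1}, and is therefore $\ZZ^2$.

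The four models have the types $(6,2)$, $(4,3)$, $(6,7)$, $(12,19)$, no two of which are proportional. So each model is the only fibration over the sphere of its type with $b_1=2$. Matsumoto's fibration has type $(6,2)$ and total space $(S^2\times T^2)\#4\overline{\mathbb{CP}}{}^2$~\cite{Mat}, so it is $F_2$. For $d=3,4,5$ we have $F_d\cong f_d$ by Section~\ref{subsec:identification}. This completes the proof. \qed

\end{document}
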